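# A short proof that strictly positive fixed points are conservative over Heyting arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arai proved that finitely iterated fixed points of strictly positive operators are conservative over Heyting arithmetic HA. We give a short, self-contained proof. HA defines fixed points of purely existential operators by finite sets, and of purely universal operators by finite paths. The first fact provides a many-valued application. Realizability over this application preserves the meaning of arithmetical formulas and makes every strictly positive operator universal, so that the second fact applies. The argument also shows that coinduction can be added conservatively.

## 1. Introduction

We take HA with symbols for the primitive recursive functions and with $\neg A:\equiv A\to\bot$. Its formulas are called *arithmetical*. A predicate symbol is *strictly positive* in a formula if it occurs in no antecedent of an implication.

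Let $I_1,\dots,I_n$ be new unary predicate symbols. For each $k$, let $\Phi_k(x)$ be a formula with only $x$ free, in the language of HA extended by $I_1,\dots,I_k$, in which $I_k$ is strictly positive. The earlier symbols may occur arbitrarily. Let $\mathsf F$ be HA in the language with $I_1,\dots,I_n$, with induction for all formulas and with the axioms

$$\forall x\,\bigl(I_k(x)\leftrightarrow\Phi_k(x)\bigr)\qquad(k=1,\dots,n).$$

**Theorem 1 (Arai [2]).** *Every arithmetical formula provable in such a theory $\mathsf F$ is provable in HA. That is, $\widehat{ID}{}^{\,i}_{<\omega}(SP)$ is conservative over HA.*

The two formulations agree because a derivation in $\widehat{ID}{}^{\,i}_{<\omega}(SP)$ uses finitely many operators, each iterated a fixed finite number of times. One lists their levels in order and reads a variable level index as a finite case distinction.

### Previous work

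Buchholz [6] proved conservativity for almost negative formulas when the operators contain no implications. Arai [1] extended this to all arithmetical formulas, using Goodman's theorem. Rüede and Strahm [13] treated iterated strictly positive operators, for negative and $\Pi^0_2$ sentences.

I know of two approaches to full conservativity for strictly positive operators.

- Arai [2] embeds derivations in an infinitary calculus and eliminates strictly positive cuts in parallel, with ordinal bounds, one level at a time. The argument is then formalized in HA, using transfinite induction below $\varepsilon_0$ and a partial truth predicate. A finitary version for set theories is in [3].
- Granberg Olsson and Leigh [10] treat one level; see also [9]. They pass to the logic of partial terms and apply realizability. They then define the resulting fixed points by diagonalization, using a hierarchy of satisfaction predicates. Finally they invoke a theorem of van den Berg and van Slooten [4], whose proof adds a choice function by forcing and reinterprets application relative to that function.

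### What is new

The proof below uses no ordinals, cut elimination, forcing, partial terms, truth predicates, diagonal lemma or recursion theory. It assumes only that HA can code pairs, finite sets and finite sequences. One interpretation handles all levels.

The main idea is to let the realizer of a true formula $\exists x\,A$ return *all* witnesses, so that none has to be chosen. This removes the need for forcing. Arai [3, §1] considered a proof by realizability and finite paths, and observed that forcing obstructs it by destroying the universal form of the operator. Many-valued application avoids that obstruction.

Of the existing realizability proof we keep two routine inductions, Lemmas 5 and 6, and a syntactic observation, Lemma 4. Everything else is replaced by Lemmas 2 and 3. Section 5, which is not needed for Theorem 1, adds coinduction. I have not found that strengthening in the literature.

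Several ingredients are borrowed:

- The plan of realizing first and then defining the simplified fixed points comes from [6, 13].
- In Lemma 2, the finite-set argument is folklore and the path formula is in [3, §1].
- Lemma 5 adapts the canonical realizers used for Goodman's theorem [8, 4].
- Inhabited sets of witnesses appear in the realizabilities of Lifschitz [11] and Rathjen [12]. Cohen, Abreu Faro and Tate [7] study realizability with many-valued application.

**Notation.** We fix a bijective pairing $\langle\cdot,\cdot\rangle$ with projections $\pi_0,\pi_1$. Longer tuples are nested to the right. Bound variables are renamed whenever necessary.

## 2. Two kinds of definable fixed point

Let $X$ be a unary predicate symbol. Consider formulas built from atoms $X(t)$ and from $X$-free formulas *of arbitrary complexity*. Such a formula is

- *existential in $X$* if it is built using only $\wedge$, $\vee$ and $\exists$;
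- *universal in $X$* if it is built using only $\wedge$, $\forall$, and implications with $X$-free antecedent.

Formulas of both kinds are monotone in $X$.

**Lemma 2.** *Let $\mathsf S$ be HA, or an extension of HA with induction for all its formulas, and let $X$ be a new symbol. Suppose $\Theta(X,z)$, with only $z$ free, is existential or universal in $X$. Then there is a formula $K(z)$ of $\mathsf S$ such that $\mathsf S\vdash K(z)\leftrightarrow\Theta(K,z)$.*

**Proof.** *Existential case.* Call a coded finite set $s$ *good* if $\Theta(s,w)$ holds for all $w\in s$, where $X(t)$ is read as $t\in s$. The empty set is good. By monotonicity, the union of two good sets is good. Put

$$K(z):\equiv\exists s\,(s\text{ is good}\wedge z\in s).$$

Every good set is contained in $K$, so $K(z)\to\Theta(K,z)$ by monotonicity.

For the converse, every $\theta$ existential in $X$ satisfies

$$\theta(K)\to\exists s\,(s\text{ is good}\wedge\theta(s)).$$

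This follows by induction on $\theta$. For $X$-free formulas take $s=\emptyset$. For $X(t)$ use the definition of $K$. For $\wedge$ take the union of the two sets, and for $\vee$ and $\exists$ keep the same set. Hence $\Theta(K,z)$ gives a good $s$ with $\Theta(s,z)$. Then $s\cup\{z\}$ is good, so $K(z)$.

*Universal case.* Every $\theta$ universal in $X$ is intuitionistically equivalent to a formula $P\wedge\forall w\,(E\to X(w))$ with $P,E$ both $X$-free and $w$ fresh. We obtain $P$ and $E$ by recursion on $\theta$, writing $L$ for an $X$-free formula:

| $\theta$ | $P$ | $E$ |
|---|---|---|
| $L$ | $L$ | $\bot$ |
| $X(t)$ | $0=0$ | $w=t$ |
| $\theta_1\wedge\theta_2$ | $P_1\wedge P_2$ | $E_1\vee E_2$ |
| $\forall y\,\theta_1$ | $\forall y\,P_1$ | $\exists y\,E_1$ |
| $L\to\theta_1$ | $L\to P_1$ | $L\wedge E_1$ |

So write $\Theta(X,z)$ as $P(z)\wedge\forall w\,(E(z,w)\to X(w))$. Let $K(z)$ say:

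> For every finite sequence $w_0,\dots,w_m$ with $w_0=z$ and $E(w_i,w_{i+1})$ for all $i<m$, we have $P(w_m)$.

Separating the cases $m=0$ and $m>0$ gives $K(z)\leftrightarrow P(z)\wedge\forall w\,(E(z,w)\to K(w))$. ∎

## 3. A many-valued application

Add one unary predicate symbol $U$ to the language of HA. A *class* is an expression $\alpha=\{c:\theta\}$, where $\theta$ is existential in $U$ and may have further free variables.

Classes are only notation, and all variables range over numbers. The formula $t\in\alpha$ is $\theta[t/c]$, and $\alpha=\beta$ abbreviates $\forall c\,(c\in\alpha\leftrightarrow c\in\beta)$.

Singletons $\{t\}$ are classes, and so is

$$f\cdot b:=\{c:U(\langle f,b,c\rangle)\},$$

the class of *values of $f$ at $b$*. Classes are closed under substitution of terms and under the operations

$$\alpha\times\beta:=\{c:\pi_0c\in\alpha\wedge\pi_1c\in\beta\},\qquad
\bigcup_{a\in\alpha}\beta(a):=\{c:\exists a\,(a\in\alpha\wedge c\in\beta(a))\}.$$

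In the metatheory, list all classes as $\alpha_j(f,b,\vec x)$, for $j=0,1,2,\dots$. Each class is listed with every choice of two distinct variables $f,b$, which need not occur in it, and $\vec x$ lists its other free variables.

Let $\mathsf H$ be HA in the language with $U$, with induction for all formulas and with the axioms

$$t_j\cdot b=\alpha_j(t_j,b,\vec x),\qquad\text{where }t_j\text{ is the term }\langle j,\vec x,0\rangle.\tag{1}$$

Thus in $\mathsf H$ every recursion equation $\forall b\,(f\cdot b=\alpha(f,b))$ has a solution $f$, given by a term in the remaining variables. When $f$ does not occur in $\alpha$, we write $\Lambda b.\alpha$ for this term. It does not contain $b$, and

$$(\Lambda b.\alpha)\cdot b=\alpha.\tag{2}$$

**Lemma 3.** *$\mathsf H$ is conservative over HA.*

**Proof.** A given derivation uses (1) only for $j\le m$, say. The formula

$$\Theta(U,z):\equiv\bigvee_{j\le m}\exists\vec x\,\exists b\,\exists c\,\bigl(z=\langle t_j,b,c\rangle\wedge c\in\alpha_j(t_j,b,\vec x)\bigr)$$

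is existential in $U$. By Lemma 2 it has an arithmetical fixed point $K$, provably in HA. The number $\langle t_j,b,c\rangle$ determines $j,\vec x,b,c$. Hence HA proves (1) for $j\le m$ with $K$ in place of $U$.

Replace $U$ by $K$ throughout the derivation. Induction axioms become induction axioms of HA, and an arithmetical conclusion is unchanged. ∎

## 4. Realizability

In formulas of $\mathsf F$ we regard $A\vee B$, as usual, as an abbreviation for

$$\exists z\,\bigl((z=0\to A)\wedge(z\ne0\to B)\bigr).$$

The rules for $\vee$ are then derivable, with elimination proved by induction on $z$. This replacement preserves strict positivity and turns arithmetical formulas into HA-equivalent ones.

Let $J_1(z),\dots,J_n(z)$ be formulas of $\mathsf H$, to be chosen in Lemma 4. For each formula $A$ of $\mathsf F$ we define a formula $a\mathrel{\mathbf r}A$ of $\mathsf H$, read "$a$ realizes $A$". For a class $\alpha$, write

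$$\alpha\Vdash A\ :\equiv\ \exists c\,(c\in\alpha)\ \wedge\ \forall c\,(c\in\alpha\to c\mathrel{\mathbf r}A).$$

So $\alpha\Vdash A$ says that $\alpha$ is inhabited and that all its elements realize $A$. The clauses are Kleene's, with this reading of application:

$$\begin{aligned}
a\mathrel{\mathbf r}A&\ :\equiv\ A\qquad\text{if $A$ is an equation or }\bot,\\
a\mathrel{\mathbf r}I_k(t)&\ :\equiv\ J_k(\langle a,t\rangle),\\
a\mathrel{\mathbf r}(A\wedge B)&\ :\equiv\ (\pi_0a\mathrel{\mathbf r}A)\wedge(\pi_1a\mathrel{\mathbf r}B),\\
a\mathrel{\mathbf r}\exists x\,A(x)&\ :\equiv\ \pi_1a\mathrel{\mathbf r}A(\pi_0a),\\
a\mathrel{\mathbf r}(A\to B)&\ :\equiv\ \forall b\,(b\mathrel{\mathbf r}A\ \to\ a\cdot b\Vdash B),\\
a\mathrel{\mathbf r}\forall x\,A(x)&\ :\equiv\ \forall x\,(a\cdot x\Vdash A(x)).
\end{aligned}$$

The definition commutes with substitution of terms.

**Lemma 4 (fixed points).** *The formulas $J_k$ can be chosen so that, for each $k$,*

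$$\mathsf H\vdash\ a\mathrel{\mathbf r}I_k(x)\ \leftrightarrow\ a\mathrel{\mathbf r}\Phi_k(x).$$

**Proof.** Suppose $J_1,\dots,J_{k-1}$ have been chosen, and use a new symbol $X$ in place of $J_k$. We claim that $a\mathrel{\mathbf r}A$ is universal in $X$ whenever $A$ is a formula in $I_1,\dots,I_k$ with $I_k$ strictly positive.

Use induction on $A$. The cases of atoms and $\wedge$ are immediate, and the clause for $\exists$ only substitutes terms. If $c\mathrel{\mathbf r}B$ is universal in $X$, then so is $a\cdot b\Vdash B$, because $c\in a\cdot b$ and $\exists c\,(c\in a\cdot b)$ are $X$-free. This settles $\forall$. It also settles $L\to B$, since $L$ does not contain $I_k$ and so $b\mathrel{\mathbf r}L$ is $X$-free.

Now let $J_k$ be the fixed point that the universal case of Lemma 2, applied to $\mathsf H$, gives for

$$\Theta_k(X,z):\equiv\ \pi_0z\mathrel{\mathbf r}\Phi_k(\pi_1z).$$

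Taking $z=\langle a,x\rangle$ gives the required equivalence. ∎

Fix these formulas $J_k$.

**Lemma 5 (arithmetical formulas).** *For each arithmetical $A$ there is a class $\kappa_A$ such that $\mathsf H$ proves*

$$\text{(a)}\quad (a\mathrel{\mathbf r}A)\to A,\qquad\qquad\text{(b)}\quad A\to(\kappa_A\Vdash A).$$

**Proof.** Put $\kappa_A=\{0\}$ if $A$ is an equation or $\bot$. With $b$ a fresh variable, put

$$\kappa_{A\wedge B}=\kappa_A\times\kappa_B,\qquad
\kappa_{A\to B}=\{\Lambda b.\kappa_B\},\qquad
\kappa_{\forall xA}=\{\Lambda x.\kappa_A\},$$

$$\kappa_{\exists xA}=\{c:\exists x\,\exists a\,(c=\langle x,a\rangle\wedge A\wedge a\in\kappa_A)\}.$$

The last expression is a class because $A$ is $U$-free. We prove (a) and (b) together by induction on the formula. Atoms and conjunctions are immediate.

*Case $\exists xA$.* A realizer $a$ gives $A(\pi_0a)$ by (a) for $A$. Conversely, by (b) for $A$, every element of $\kappa_{\exists xA}$ realizes $\exists xA$, and this class is inhabited if $\exists xA$ holds.

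*Case $\forall xA$.* If $a$ is a realizer, then each $a\cdot x$ contains a realizer of $A(x)$, so $A(x)$ holds by (a). Conversely, if $\forall xA$ holds, then $\kappa_A\Vdash A$ for every $x$ by (b). So $\Lambda x.\kappa_A$ is a realizer, by (2).

*Case $A\to B$.* Suppose $a$ is a realizer and $A$ holds. By (b), $A$ has a realizer $b$. Then $a\cdot b$ contains a realizer of $B$, so $B$ holds by (a). Conversely, suppose $A\to B$ holds and $b\mathrel{\mathbf r}A$. Then $A$ holds by (a), hence $B$ holds, and $\kappa_B\Vdash B$ by (b). So $\Lambda b.\kappa_B$ is a realizer, by (2). ∎

**Lemma 6 (soundness).** *Suppose $\mathsf F$ derives $C$ from hypotheses $G_1,\dots,G_m$, and let $g_1,\dots,g_m$ be fresh variables. Then there is a class $\gamma$ such that $\mathsf H$ derives $\gamma\Vdash C$ from the hypotheses $g_i\mathrel{\mathbf r}G_i$.*

**Proof.** We use natural deduction, with induction and the fixed-point axioms written as rules, and argue by induction on the derivation.

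For a hypothesis $G_i$, take $\{g_i\}$. For an arithmetical axiom $A$, including $t=t$, take $\kappa_A$. For the rules passing between $I_k(t)$ and $\Phi_k(t)$, keep the same class, by Lemma 4.

The table covers the logical rules. Here $\alpha:A$ means that $\alpha$ is the class already obtained for the premise $A$. The notation $[a:A]$ marks a discharged hypothesis and its realizer variable.

| Rule | Premises | Conclusion | Class |
|---|---|---|---|
| $\wedge$I | $\alpha:A,\quad\beta:B$ | $A\wedge B$ | $\alpha\times\beta$ |
| $\exists$I | $\alpha:A(t)$ | $\exists xA$ | $\{t\}\times\alpha$ |
| $\to$I | $\beta(a):B\quad[a:A]$ | $A\to B$ | $\{\Lambda a.\beta(a)\}$ |
| $\forall$I | $\alpha(x):A(x)$ | $\forall xA$ | $\{\Lambda x.\alpha(x)\}$ |
| $\wedge$E | $\alpha:A_0\wedge A_1$ | $A_i$ | $\bigcup_{p\in\alpha}\{\pi_ip\}$ |
| $\exists$E | $\alpha:\exists xA,\quad\beta(x,a):B\quad[a:A(x)]$ | $B$ | $\bigcup_{p\in\alpha}\beta(\pi_0p,\pi_1p)$ |
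| $\to$E | $\alpha:A\to B,\quad\beta:A$ | $B$ | $\bigcup_{f\in\alpha}\bigcup_{b\in\beta}f\cdot b$ |
| $\forall$E | $\alpha:\forall xA$ | $A(t)$ | $\bigcup_{f\in\alpha}f\cdot t$ |
| $\bot$E | $\alpha:\bot$ | $A$ | $\alpha$ |
| $=$E | $\alpha:s=t,\quad\beta:A(s)$ | $A(t)$ | $\beta$ |

In $\to$I, $\forall$I and $\exists$E, the displayed variables $a$ and $x$ are not free in the remaining hypotheses, so the induction hypothesis holds for all their values. The four introduction rows now follow from the definition of $\mathbf r$ and (2).

The next four rows follow from the definition of $\mathbf r$ and this observation:

$$\text{if $\alpha$ is inhabited and $\beta(p)\Vdash B$ for all $p\in\alpha$, then }\bigcup_{p\in\alpha}\beta(p)\Vdash B.\tag{3}$$

For example, in $\exists$E every $p\in\alpha$ satisfies $\pi_1p\mathrel{\mathbf r}A(\pi_0p)$. Since $x$ is not free in $B$, we get $\beta(\pi_0p,\pi_1p)\Vdash B$, and (3) applies. In the last two rows, $\alpha$ is inhabited, so $\bot$, respectively $s=t$, holds.

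It remains to treat induction. Suppose that $\alpha\Vdash A(0)$, and that $\beta(x,a)\Vdash A(x+1)$ whenever $a\mathrel{\mathbf r}A(x)$. Let $y$ be fresh. By (1) there is a term $f$ such that

$$f\cdot y=\bigl\{c:(y=0\wedge c\in\alpha)\ \vee\ \exists x\,\exists a\,(y=x+1\wedge a\in f\cdot x\wedge c\in\beta(x,a))\bigr\}.$$

Thus $f\cdot0=\alpha$ and $f\cdot(y+1)=\bigcup_{a\in f\cdot y}\beta(y,a)$. Induction in $\mathsf H$, using (3), gives $f\cdot y\Vdash A(y)$ for all $y$. Hence $\{f\}\Vdash\forall xA$. ∎

**Proof of Theorem 1.** Let $C$ be arithmetical and provable in $\mathsf F$. By Lemma 6, $\mathsf H\vdash\exists a\,(a\mathrel{\mathbf r}C)$. By Lemma 5(a), $\mathsf H\vdash C$. By Lemma 3, $\mathrm{HA}\vdash C$. ∎

## 5. Addendum: coinduction

Write $\Phi_k(A,x)$ for the result of replacing each $I_k(t)$ in $\Phi_k(x)$ by $A(t)$.

**Theorem 7.** *$\mathsf F$ remains conservative over HA after adding the axioms*

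$$\forall x\,(A(x)\to\Phi_k(A,x))\ \to\ \forall x\,(A(x)\to I_k(x))$$

*for all $k$ and all formulas $A$ of $\mathsf F$, with parameters allowed.*

**Proof.** It suffices to realize these axioms. As usual for coinduction (compare [5]), we do so by recursion. We need two observations.

First, $J_k$ is the *greatest* fixed point of $\Theta_k$. Indeed, suppose a formula $Z$ satisfies $\forall z\,(Z(z)\to\Theta_k(Z,z))$. In the notation of Lemma 2, $Z$ is preserved along $E$ and implies $P$. Induction along paths gives $Z\subseteq J_k$.

Second, we may add predicate symbols $Y$ to $\mathsf F$ and $Z$ to $\mathsf H$, allow them in induction, and put $a\mathrel{\mathbf r}Y(t):\equiv Z(\langle a,t\rangle)$. Lemma 6 holds with the same proof, and its classes do not mention $Z$. Any formula of $\mathsf H$ may afterwards be substituted for $Z$.

By prefixing a vacuous quantifier at the outset, we may assume that each $\Phi_k$ is $\forall y\,\Phi'_k$, with $y$ fresh. Fix $k$ and $A$, and let $G$ be the premise of the axiom. By positivity, $\Phi'_k(Y,x)$ follows logically from the three hypotheses

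$$G,\qquad\forall x\,(A(x)\to Y(x)),\qquad A(x).$$

Let $\beta$ be the class that Lemma 6 assigns to this derivation, with realizer variables $g,f,a$ for these hypotheses. Put $u(g,f,a,x):=\Lambda y.\beta$. By (1), the equation

$$f\cdot x=\{\Lambda a.\{u(g,f,a,x)\}\}$$

has a solution, given by a term in $g$ and the parameters. From now on $f$ denotes this term.

Assume $g\mathrel{\mathbf r}G$, and take

$$Z(z):\equiv\exists a\,\exists x\,\bigl(a\mathrel{\mathbf r}A(x)\wedge z=\langle u(g,f,a,x),x\rangle\bigr).$$

This is a formula of $\mathsf H$, since $A$ does not contain $Y$. By construction, $f$ realizes $\forall x\,(A(x)\to Y(x))$. So whenever $a\mathrel{\mathbf r}A(x)$, we have $\beta\Vdash\Phi'_k(Y,x)$, and hence $u(g,f,a,x)\mathrel{\mathbf r}\Phi_k(Y,x)$.

This says that $Z(z)\to\Theta_k(Z,z)$ for all $z$. Therefore $Z\subseteq J_k$, and so $f$ realizes $\forall x\,(A(x)\to I_k(x))$. Thus $\Lambda g.\{f\}$ realizes the axiom. ∎
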